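\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}
\newcommand{\pp}{\mathfrak p}\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,\mathrm d}
\newcommand{\Adm}{\mathrm{Adm}}\newcommand{\Zb}{\overline{\ZZ}}
\DeclareMathOperator{\diag}{diag}

\title{\Large Large Deviations for Empirical Measures\\ on Compactified Groups and Projective Spaces}
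\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study Markov chains that move on a compact space by applying one of finitely many maps, with place-dependent probabilities. If the maps generate a semigroup of subexponential growth, we prove that the probability of an empirical process is, on the exponential scale, the probability of its most likely trajectory times the exponential of its entropy. This requires neither irreducibility nor ellipticity, and it fails for some action of every group of exponential growth. We deduce a full large deviation principle for inhomogeneous walks on conical compactifications of $\ZZ^k$ in every dimension. We then turn to quantum trajectories and to the projective chain of a random matrix product. For a finite, irreducible and proximal family of invertible matrices, the process-level principle holds from every initial state if and only if the matrices are simultaneously monomial. Finally, the principle can fail for a stationary qubit trajectory, even for a time-averaged fidelity.
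\end{abstract}

\tableofcontents

\section{Introduction}

The theory of Donsker and Varadhan \cite{DV75,DV76,DV83} gives a large deviation principle (LDP) for the empirical measures of a Markov chain that is sufficiently recurrent and sufficiently irreducible. A random walk on $\ZZ$ lacks the first property, and its full LDP fails \cite{BJV91}. Following a suggestion of Varadhan \cite{Var18}, Fatras \cite{Fat26} recently recovered a full LDP for asymptotically homogeneous nearest-neighbour walks by passing to the two-point compactification $\Zb$. The resulting chain lacks the second property, and its rate function can be non-convex. The proof cuts trajectories into a central part, excursions and a meander, and is specific to dimension one.

The same lack of irreducibility affects chains on projective spaces, in particular the quantum trajectories that describe a repeatedly measured system. Under irreducibility and purification of the measurement, these chains have a unique invariant measure \cite{BFPP19} and satisfy central limit and moderate deviation theorems \cite{BFP23}. To our knowledge, the strongest large deviation result for their empirical means is the \emph{restricted} LDP of Benoist, Hautec{\oe}ur and Pellegrini \cite{BHP24}, which holds in an unspecified neighbourhood of the typical value.

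In this article we ask when chains of these kinds satisfy a full LDP. The answer is governed by the growth of the semigroup that moves the chain.

Throughout, $\NN=\{1,2,\dots\}$, $\min\emptyset=+\infty$ and $\log0=-\infty$. All our LDPs take place in compact metric spaces, at speed $n$.

\subsection{Main results}

Let $X$ be a compact metric space and $\cA$ a finite alphabet. For $a\in\cA$, let $T_a:X\to X$ and $p_a:X\to[0,1]$ be continuous, with $\sum_ap_a=1$. Under $\PP_x$, the chain starts at $S_0=x$. Given the past, it draws $A_{n+1}=a$ with probability $p_a(S_n)$ and moves to $S_{n+1}=T_aS_n$. For a word $w\in\cA^n$ we write
\[
T_w=T_{w_n}\circ\dots\circ T_{w_1},\qquad \pp_x(w)=\PP_x(A_1\cdots A_n=w),
\]
and we say that $w$ is \emph{possible} from $x$ if $\pp_x(w)>0$.

Let $\Omega=X\times\cA^\NN$, with the shift $\theta(\xi,\omega)=(T_{\omega_1}\xi,\omega_2\omega_3\cdots)$. Fix any $\omega^*\in\cA^\NN$ and set
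\[
L(x,w)=\frac1n\sum_{j=0}^{n-1}\delta_{\theta^j(x,w\omega^*)},\qquad L_n=L(S_0,A_1\cdots A_n),\qquad \ell_n=\frac1n\sum_{j=0}^{n-1}\delta_{S_j}.
\]
Thus $L_n$ is the empirical process, up to a uniformly vanishing boundary term. Its $X$-marginal is the empirical measure $\ell_n$. By the contraction principle, a LDP for $(L_n)$ gives one for $(\ell_n)$ and for $(\ell_n(f))$, for every continuous $f:X\to\RR^d$.

Let $\cP_\theta$ be the set of $\theta$-invariant probability measures on $\Omega$. For $m\in\cP_\theta$, let $H_N(m)$ be the conditional Shannon entropy of $\omega_1\cdots\omega_N$ given $\xi$, and put
\[
h(m)=\lim_{N\to\infty}\frac{H_N(m)}N,\qquad E(m)=-\int\log p_{\omega_1}(\xi)\dd m,\qquad \cH(m)=E(m)-h(m).
\]
The functional $\cH$ is the process-level relative entropy of Donsker and Varadhan. Finally, we measure the cost of the best single trajectory by
\[
e_n(m,\eps)=\min\Big\{-\tfrac1n\log\pp_x(w)\,:\,w\in\cA^n,\ L(x,w)\in B(m,\eps)\Big\},
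\]
where $B(m,\eps)$ is an open ball for the metric of Section~\ref{s:prelim}, and we set
\[
\underline e_x(m)=\lim_{\eps\to0^+}\liminf_{n\to\infty}e_n(m,\eps),\qquad \overline e_x(m)=\lim_{\eps\to0^+}\limsup_{n\to\infty}e_n(m,\eps).
\]

\begin{hyp}\label{h:growth}
The number $V(N)=\#\{T_w:w\in\cA^N\}$ satisfies $\log V(N)=o(N)$.
\end{hyp}

This covers every inhomogeneous walk with finitely many steps on a group of subexponential growth, in every metrisable compactification to which the steps and their probabilities extend continuously.

\begin{theorem}\label{t:main}
Assume Hypothesis~\ref{h:growth}. For all $x\in X$ and $m\in\cP_\theta$,
\begin{align}
\lim_{\eps\to0^+}\liminf_{n\to\infty}\tfrac1n\log\PP_x\big(L_n\in B(m,\eps)\big)&=h(m)-\overline e_x(m),\label{e:low}\\
\lim_{\eps\to0^+}\limsup_{n\to\infty}\tfrac1n\log\PP_x\big(L_n\in B(m,\eps)\big)&=h(m)-\underline e_x(m).\label{e:up}
\end{align}
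Hence $(L_n)$ satisfies a LDP under $\PP_x$ if and only if $\underline e_x=\overline e_x$ on $\cP_\theta$. The rate function is then $\overline e_x-h$ on $\cP_\theta$, and $+\infty$ elsewhere.
\end{theorem}

Consider all sequences $(L(x,w^n))_{n\in\NN}$ with $w^n\in\cA^n$ possible from $x$. Let $\underline\Adm(x)$ be the set of their limits and $\overline\Adm(x)$ the set of their limit points. When the two sets coincide we write $\Adm(x)$ and call its elements \emph{admissible}.

\begin{corollary}\label{c:adm}
Assume Hypothesis~\ref{h:growth}, and that each $p_a$ is bounded away from $0$ on $\{p_a>0\}$. Then $(L_n)$ satisfies a LDP under $\PP_x$ if and only if $\underline\Adm(x)=\overline\Adm(x)$, and the rate function is
\begin{equation}\label{e:rate}
I_x(m)=\begin{cases}\cH(m),&\text{if }m\in\Adm(x),\\+\infty,&\text{otherwise.}\end{cases}
\end{equation}
\end{corollary}

The existence of a LDP is therefore a deterministic question, which does not depend on the values of the positive probabilities. The growth condition cannot be relaxed.

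\begin{proposition}\label{p:sharp}
Let $(g_a)_{a\in\cA}$ generate, as a semigroup, a group of exponential growth, and let $p_a=1/\#\cA$. Then \eqref{e:up} fails for some action of this group on a compact metric space, some $x$ and some $m$.
\end{proposition}

Rate functions of the form \eqref{e:rate} are known for weak LDPs of reducible chains on discrete spaces \cite{FdLF02,JW05,Dau25}. A weak LDP for kernels with densities on $\RR^d$ is proved in \cite{Dau26}. These results do not apply to singular kernels on a compactification. For random environments on $\ZZ^k$, a process-level LDP for almost every environment is proved in \cite{RAS11}, with a semicontinuous regularisation of a restriction of $\cH$ as rate function. Theorem~\ref{t:main} concerns every individual environment. Limit sets of empirical measures along paths, and the number of paths that realise them, have been studied in percolation \cite{Bat20,Gat22}.

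\medskip

We next give a class of compactifications for which the criterion always holds. Let $\varphi(v)=v/(1+|v|)$. Given linear maps $\Lambda_1,\dots,\Lambda_J$ from $\RR^k$ to Euclidean spaces and a homomorphism $\chi$ from $\ZZ^k$ to a flat torus, define a pseudometric on $\ZZ^k$ by
\[
\rho(z,z')=\max\Big\{\max_j|\varphi(\Lambda_jz)-\varphi(\Lambda_jz')|,\ \operatorname{dist}\big(\chi(z),\chi(z')\big)\Big\}.
\]
We call the corresponding compactifications \emph{conical}. They include $\Zb^k$, the radial compactification and the hulls of quasi-periodic environments. Without $\chi$, they are lattice versions of those used for $N$-body operators \cite{GN17}.

\begin{hyp}\label{h:cone}
Each $T_a$ is the action of an element $g_a$ of a group $\Gamma$ that acts on $X$ by homeomorphisms and has a finite-index subgroup $\{t_z\}_{z\in\ZZ^k}\cong\ZZ^k$. Moreover:
\begin{enumerate}
\item the map $z\mapsto t_zx$ is uniformly continuous for some $\rho$ as above;
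\item each $p_a$ is bounded away from $0$ on $\{p_a>0\}$;
\item the chain started at $x$ stays in a clopen set $X_0$ with the following property. If $gx,g'x\in X_0$, there is a word $w$, possible from $gx$, with $g_{w_{|w|}}\cdots g_{w_1}g=g'$ and $|w|\le C|g'g^{-1}|$. Here $C$ is a constant and $|\cdot|$ a word length on $\Gamma$.
\end{enumerate}
\end{hyp}

Items 2 and 3 hold with $X_0=X$ if all $p_a$ are positive and the $g_a$ generate $\Gamma$ as a semigroup. Item 3 is a communication condition of the kind used for sample-path LDPs of queueing networks \cite{DE95,IR05}.

\begin{theorem}\label{t:cone}
Under Hypothesis~\ref{h:cone}, $(L_n)$ satisfies a LDP under $\PP_x$ with rate function \eqref{e:rate}.
\end{theorem}

On $\Zb^k$ the admissible measures can be described explicitly. For $\sigma\in\{-,0,+\}^k$, let $X_\sigma$ be the set of points whose $j$-th coordinate is finite if $\sigma_j=0$ and equal to $\sigma_j\infty$ otherwise. Let $C_\sigma\subseteq\RR^k$ be the closure of the set of vectors with sign pattern $\sigma$. The \emph{drift} of $m$ is $v(m)=\int g_{\omega_1}\dd m$. We call a convex combination $\sum_{i=1}^r\alpha_im_i$ \emph{polygonal} if each $m_i\in\cP_\theta$ is carried by some $X_{\sigma^i}\times\cA^\NN$ and the vertices $\phi_i=\sum_{j\le i}\alpha_jv(m_j)$, with $\phi_0=0$, satisfy $\phi_{i-1},\phi_i\in C_{\sigma^i}$.

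\begin{proposition}\label{p:poly}
Let $X=\Zb^k$, let the steps $g_a$ generate $\ZZ^k$ as a semigroup, and let all $p_a$ be positive. Then $\Adm(0)$ is the closure of the set of polygonal measures.
\end{proposition}

We now come to projective spaces.

\begin{hyp}\label{h:proj}
The space $X$ is $\mathrm P(\CC^d)$ with $d\ge2$, each $T_a$ is the action of a matrix $v_a\in\mathrm{GL}_d(\CC)$, and all $p_a$ are positive. The family $(v_a)$ is \emph{irreducible}: it preserves no proper non-zero subspace. It is \emph{proximal}: some sequence of scalar multiples of products of the $v_a$ converges to a matrix of rank one.
\end{hyp}

We represent points of $X$ by unit vectors and use the metric $d(\xi,\xi')=\|\xi\wedge\xi'\|$. Constant $p_a$ give the Furstenberg chain of an i.i.d.\ matrix product. Quantum trajectories correspond to $\sum_av_a^*v_a=\mathrm{Id}$ and $p_a(\xi)=\|v_a\xi\|^2$. For them, proximality follows from the usual purification condition \cite[Proposition~2.2]{BFPP19}. The family is \emph{monomial} if all the $v_a$ permute the lines spanned by the vectors of one basis.

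\begin{theorem}\label{t:dich}
Under Hypothesis~\ref{h:proj}, the following are equivalent:
\begin{enumerate}
\item[(i)] $(L_n)$ satisfies a LDP under $\PP_x$ for every $x\in X$;
\item[(ii)] the family $(v_a)$ is monomial;
\item[(iii)] Hypothesis~\ref{h:growth} holds.
\end{enumerate}
If they hold, the rate function is \eqref{e:rate}. If they do not, the LDP fails for all $x$ in a residual subset of a non-empty perfect set $K\subseteq X$.

Suppose that they do not hold and that some $v_b$ has a simple eigenvalue of strictly smallest modulus, whose eigenline $y$ is preserved by no other $v_a$. Then the set of initial states can be chosen so that even the real variables $\ell_n(|\langle y,\cdot\rangle|^2)$ satisfy no LDP.
\end{theorem}

The assumptions of the last assertion hold for Lebesgue-almost every family of at least two matrices. If the semigroup is dense in $\mathrm{PGL}_d(\CC)$, the proof gives $K=X$. By contrast, the LDP for the singular values of a Zariski dense i.i.d.\ product, which involves no initial direction, does hold \cite{Ser19}.

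Starting the chain at equilibrium does not remove the obstruction. Let $R_t$ be the rotation of angle $t$, let $s=\sqrt{1-2\eta^2}$, and consider the qubit measurement
\begin{equation}\label{e:qubit}
v_1=R_t\diag(s,\eta),\qquad v_2=R_t\diag(\eta,s),\qquad v_3=\eta R_t .
\end{equation}

\begin{theorem}\label{t:stat}
Let $\eta>0$ be small enough. For $t\in[\pi/6,\pi/4]$, the family \eqref{e:qubit} is irreducible and purifying. For $t$ in a residual subset of this interval, there is a line $y$ such that $\ell_n(|\langle y,\cdot\rangle|^2)$ satisfies no LDP when the quantum trajectory starts from its unique invariant measure.
\end{theorem}

So the restricted LDP of \cite{BHP24} cannot be extended to a full one under the assumptions of that article.

\begin{remark}
The equivalence in Theorem~\ref{t:dich} concerns the process that records both states and outcomes. We do not classify families containing singular matrices. We also leave open the non-monomial case with a uniformly distributed, or Lebesgue-typical, initial state.
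\end{remark}

Finally, \cite[Remark~1.8]{Fat26} asks whether a bounded observable of the symmetric walk on $\ZZ$ can violate the LDP. The following elementary complement to Theorem~\ref{t:main} shows that it cannot.

\begin{proposition}\label{p:sym}
Assume Hypothesis~\ref{h:growth}. Suppose the $p_a$ are constant and $\cA$ has an involution $a\mapsto\bar a$ with $T_{\bar a}=T_a^{-1}$ and $p_{\bar a}=p_a$. Then $(\ell_n)$ satisfies a LDP under every $\PP_x$. In particular, for a finitely supported symmetric walk on a group of subexponential growth, the empirical means of every bounded $\RR^d$-valued observable satisfy a LDP.
\end{proposition}

\subsection{Rate functions for representative examples}

\textit{1.} Take $k=1$ in Proposition~\ref{p:poly}. Decompose $m\in\cP_\theta$ as $\alpha_-m_-+\alpha_0m_0+\alpha_+m_+$ according to the three sets $X_\sigma$, and put $v_\pm=\alpha_\pm v(m_\pm)$. For a polygonal measure, $v_+=\max\{\phi_r,0\}$ and $v_-=\min\{\phi_r,0\}$, so
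\begin{equation}\label{e:dimone}
v_-\le0\le v_+,\qquad v_-v_+=0.
\end{equation}
Conversely, \eqref{e:dimone} makes $m$ polygonal: since $v(m_0)=0$, it suffices to put the component with non-zero drift last. Condition \eqref{e:dimone} is closed, because $v_+$ is the integral of the continuous extension of $(\xi+g_{\omega_1})^+-\xi^+$, and similarly for $v_-$. It therefore describes $\Adm(0)$.

The functional $\cH$ is additive along this decomposition. Its minimum over $m_0$ with marginal $\mu_0$ is the Donsker--Varadhan functional $I_{\rm DV}(\mu_0)$. Its minimum over $m_\pm$ with given drift is the Cram\'er function $I_\pm$ of the limiting step law. Hence the rate function of $(\ell_n)$ at $\alpha_-\delta_{-\infty}+\alpha_0\mu_0+\alpha_+\delta_{+\infty}$ is
\[
\alpha_0I_{\rm DV}(\mu_0)+\min\Big\{\alpha_-I_-(0)+\alpha_+\inf_{v\ge0}I_+(v)\ ;\ \alpha_+I_+(0)+\alpha_-\inf_{v\le0}I_-(v)\Big\}.
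\]
For steps $\pm1$ this is \cite[Theorem~1.1]{Fat26}, and for bounded steps it is the formula expected in \cite[Remark~1.3]{Fat26}. Its non-convexity comes from that of the set \eqref{e:dimone}.

\textit{2.} Consider a walk in the orthant of $\ZZ^k$ whose step law depends only on finitely many affine inequalities with integer coefficients, as in a network with join-the-shortest-queue routing. Take for $\Lambda_j$ their linear parts and the coordinates, and let $X=\Zb^J$. Under the communication condition, Theorem~\ref{t:cone} gives a LDP for the idle times of the servers, whether or not the network is stable.

\textit{3.} The quantum trajectory defined by $\diag(\sqrt p,\sqrt{1-p})$ and $\diag(\sqrt{1-p},\sqrt p)$, with $p\ne1/2$, started from a non-trivial superposition, is a nearest-neighbour walk on a copy of $\Zb$ inside $\mathrm P(\CC^2)$. This links the two halves of the article. The Keep--Switch model, which is not $\varphi$-irreducible \cite[Section~8]{BFP23}, is irreducible and monomial. By Theorem~\ref{t:dich} it satisfies a full LDP from every pure state.

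\subsection{Sketch of proof}

For Theorem~\ref{t:main}, we take one trajectory whose empirical process is close to $m$ and cut it into blocks of length $N$. A block may be replaced by any other word that defines the \emph{same map}, without affecting the rest of the trajectory. There are only $e^{o(N)}$ such maps, so a typical block has about $e^{Nh(m)}$ substitutes with the same statistics and probability. This is a form of the method of types. The observation that subexponential growth makes the position carry no entropy goes back to Avez \cite{Ave72}.

For Theorem~\ref{t:cone}, we dilate one long trajectory by repeating each of its blocks at translated positions where the environment looks the same.

In Theorem~\ref{t:dich}, the monomial case reduces to Theorem~\ref{t:cone}. Otherwise there is a repelling periodic orbit. It can be followed only from an exponentially thin set of initial states, and a residual set of states enters and leaves this set infinitely often. Theorem~\ref{t:stat} uses a classical Liouville-type choice of parameter to produce the same alternation between the past and the future of a stationary trajectory.

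\section{Notations and preliminary results}\label{s:prelim}

Choose a dense sequence $(f_j)$ in the unit ball of $C(\Omega)$ such that $f_j$ depends only on $\xi$ and on the first $q_j$ letters. The norm $\|m\|=\sum_j2^{-j}|m(f_j)|$ metrises weak convergence on $\cP(\Omega)$, and its balls are convex. Set
\[
\tau(N)=2\sum_j2^{-j}\min\{1,q_j/N\},
\]
which decreases to $0$. When a word is run from a point, each of its subwords \emph{begins} at the state occupied just before its first letter.

\begin{lemma}\label{l:edit}
\begin{enumerate}
\item Run $w\in\cA^n$ from $\xi$. Let $u^1,\dots,u^r$ be disjoint subwords, beginning at $\xi^1,\dots,\xi^r$, each of length at least $N$ and of total length $n'\ge(1-\beta)n$. Then
\[
\Big\|L(\xi,w)-\sum_i\frac{|u^i|}{n'}L(\xi^i,u^i)\Big\|\le\tau(N)+2\beta .
\]
\item For every $\gamma>0$ there is $\delta>0$ such that $\|L(\xi,u)-L(\xi',u)\|\le\gamma$ whenever the trajectories of $u$ from $\xi$ and $\xi'$ stay $\delta$-close.
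\item Every limit point of $L(\xi^n,w^n)$ with $|w^n|\to\infty$ belongs to $\cP_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discarding the uncovered positions costs at most $2\beta$. On the remaining ones, $f_j$ takes the same values in both sums, except possibly at the last $q_j$ positions of each $u^i$. Item 2 follows from uniform continuity of the $f_j$. Item 3 holds because $L(\xi,w)$ and its image by $\theta$ differ by at most $2/|w|$ in total variation norm.
\end{proof}

If $T_u\xi=\xi$, we write $m_{\xi,u}\in\cP_\theta$ for the uniform measure on the periodic orbit of $(\xi,uuu\cdots)$. It lies within $\tau(|u|)$ of $L(\xi,u)$.

The sequence $H_N(m)$ is subadditive, since the state at time $N$ is a function of $\xi$ and $\omega_1\cdots\omega_N$. Thus $h(m)=\inf_NH_N(m)/N$. The functional $E$ is defined and lower semicontinuous on all of $\cP(\Omega)$, and
\begin{equation}\label{e:energy}
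-\tfrac1n\log\pp_\xi(w)=E\big(L(\xi,w)\big),\qquad w\in\cA^n.
\end{equation}
In particular $\overline e_x\ge\underline e_x\ge E$.

For $0\le r<N$, the \emph{$r$-th cutting} of $w\in\cA^n$ consists of the blocks $w_{j+1}\cdots w_{j+N}$ with $j\equiv r \pmod N$ and $0\le j\le n-N$. It leaves fewer than $2N$ letters uncovered. We view a bounded function $F:X\times\cA^N\to[0,\infty)$ as a function on $\Omega$. Let $F_r(x,w)$ be the sum of $F(\xi,u)$ over the blocks $u$ of this cutting, where $\xi$ is the state at which $u$ begins. Then
\begin{equation}\label{e:cut}
n\int F\dd L(x,w)-N\sup F\ \le\ \sum_{r=0}^{N-1}F_r(x,w)\ \le\ n\int F\dd L(x,w).
\end{equation}

By \cite[Theorems~4.1.11 and~4.1.18]{DZ10}, a LDP in a compact metric space holds if and only if the two local limits, as on the left of \eqref{e:low} and \eqref{e:up}, agree at every point. Their common value is then minus the rate function.

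\section{The lower bound}

\begin{proposition}[One trajectory suffices]\label{p:lower}
Assume Hypothesis~\ref{h:growth}. Let $m\in\cP_\theta$ with $E(m)<\infty$, and let $\delta>0$. There are $\eps>0$ and $n_0$ such that, for all $n\ge n_0$, $x\in X$ and $w\in\cA^n$ with $L(x,w)\in B(m,\eps)$,
\[
\PP_x\big(L_n\in B(m,\delta)\big)\ge\pp_x(w)\,e^{n(h(m)-\delta)}.
\]
\end{proposition}

Put $\gamma=\delta/5$. For $\xi\in X$ and $u\in\cA^N$, the \emph{substitutes} of $u$ at $\xi$ are $u$ itself and the words $u'\in\cA^N$ such that
\begin{equation}\label{e:subst}
T_{u'}=T_u,\qquad \pp_\xi(u')>e^{-\gamma N}\pp_\xi(u),\qquad \|L(\xi,u')-L(\xi,u)\|<\gamma .
\end{equation}
Let $F(\xi,u)$ be the logarithm of their number. The conditions \eqref{e:subst} are open in $\xi$, so $F$ is lower semicontinuous. Also $0\le F\le N\log\#\cA$.

\begin{lemma}[Counting substitutes]\label{l:subst}
For all large $N$, $\int F\dd m\ge N(h(m)-\gamma)$.
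\end{lemma}

\begin{proof}
Partition $\cP(\Omega)$ into $C_\gamma<\infty$ Borel cells of diameter less than $\gamma$. Under $m$, let $u=\omega_1\cdots\omega_N$. The variable $Z=\lfloor-\log\pp_\xi(u)/(\gamma N)\rfloor$ takes non-negative integer values and has mean at most $E(m)/\gamma$. Its entropy is at most that of a geometric variable with the same mean, hence at most $1+\log(1+E(m)/\gamma)$.

Define the \emph{type} of $u$ at $\xi$ to be the triple formed by $T_u$, $Z$ and the cell of $L(\xi,u)$. Two words of the same type are substitutes of each other. So the entropy of $u$, given $\xi$ and the type, is at most $\int F\dd m$. The chain rule gives
\[
Nh(m)\le H_N(m)\le\log V(N)+\log C_\gamma+1+\log\big(1+E(m)/\gamma\big)+\int F\dd m .
\]
The terms before the integral are $o(N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Fix $N$ as in Lemma~\ref{l:subst}, with $\tau(N)\le\gamma$. By lower semicontinuity, there is $\eps\in(0,\gamma]$ such that $\int F\dd m'>N(h(m)-2\gamma)$ for all $m'\in B(m,\eps)$. If $L(x,w)\in B(m,\eps)$, then \eqref{e:cut} gives a cutting with
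\[
F_r(x,w)\ge n\big(h(m)-2\gamma\big)-N\log\#\cA .
\]
Replace each block of this cutting by any one of its substitutes. This produces $e^{F_r(x,w)}$ distinct words $w'$. By the first condition in \eqref{e:subst}, every block of $w'$ begins at the same state as the corresponding block of $w$. The second condition then gives $\pp_x(w')\ge e^{-\gamma n}\pp_x(w)$. The third one and Lemma~\ref{l:edit} give
\[
\|L(x,w')-m\|\le\eps+\gamma+2\tau(N)+8N/n<\delta
\]
for large $n$. Summing over $w'$ proves the claim.
\end{proof}

\section{The upper bound}

The following counting estimate is standard in spirit and uses no growth assumption.

\begin{proposition}\label{p:upper}
Let $m\in\cP_\theta$ and $\delta>0$. There is $\eps>0$ such that, for all large $n$ and all $x\in X$,
\[
\#\{w\in\cA^n:L(x,w)\in B(m,\eps)\}\le e^{n(h(m)+\delta)}.
\]
\end{proposition}

\begin{proof}
Put $c=h(m)+\delta/2$ and choose $N$ with $H_N(m)<Nc$. There is a continuous family $q(\xi,\cdot)$ of strictly positive probability vectors on $\cA^N$ such that $F=-\log q$ satisfies $\int F\dd m<Nc$. To obtain it, mix the conditional law of $\omega_1\cdots\omega_N$ given $\xi$ with a small multiple of the uniform law. Then approximate the result almost everywhere by continuous families obeying the same positive lower bound, and use dominated convergence.

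The inequality $\int F\dd m'<Nc$ persists for $m'$ in some ball $B(m,\eps)$. By \eqref{e:cut}, each word being counted has $F_r(x,w)\le nc$ for some $r$. For fixed $r$, summing over the blocks from last to first gives $\sum_we^{-F_r(x,w)}\le(\#\cA)^{2N}$. The number of words is therefore at most $N(\#\cA)^{2N}e^{nc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:upper}, for small $\eps$ and large $n$,
\[
\tfrac1n\log\PP_x\big(L_n\in B(m,\eps)\big)\le h(m)+\delta-e_n(m,\eps).
\]
This gives the inequalities $\le$ in \eqref{e:low} and \eqref{e:up}. If $E(m)=\infty$, both right-hand sides are $-\infty$ and we are done. Otherwise Proposition~\ref{p:lower} gives, for small $\eps$ and large $n$,
\[
\tfrac1n\log\PP_x\big(L_n\in B(m,\delta)\big)\ge h(m)-\delta-e_n(m,\eps),
\]
and the inequalities $\ge$ follow. For $m\notin\cP_\theta$, both local limits are $-\infty$ by Lemma~\ref{l:edit}. The criterion recalled at the end of Section~\ref{s:prelim} completes the proof.
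\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:adm}]
The set $\{(\xi,\omega):p_{\omega_1}(\xi)>0\}$ is clopen, and $\log p_{\omega_1}(\xi)$ is continuous on it. It carries $L(x,w)$ for every possible word $w$. By \eqref{e:energy}, $\underline e_x=E<\infty$ on $\overline\Adm(x)$ and $\overline e_x=E$ on $\underline\Adm(x)$. Each function is infinite outside the corresponding set.
\end{proof}

\section{Conical compactifications}

Assume Hypothesis~\ref{h:cone}. Choose coset representatives, including the identity, and write each element of $\Gamma$ uniquely as $(s,z)=s\,t_z$. Left multiplication by $g_a$ changes $z$ by a bounded amount that depends only on $a$ and $s$. Hence the path of a word from $(s,z+t)$ is the translate by $t$ of its path from $(s,z)$. Two elements $(s,z)$ and $(s',z')$ lying over $X_0$ are joined by a possible word of length at most $C(1+|z-z'|)$, which we call a \emph{connector}. In this section, $C$ and the $O(\cdot)$ constants depend only on the data in Hypothesis~\ref{h:cone}.

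\subsection{Decomposition of trajectories}

For $B\subseteq\{1,\dots,J\}$, let $V_B=\bigcap_{j\in B}\ker\Lambda_j$.

\begin{lemma}[Almost periods]\label{l:period}
For every $\delta>0$ there is $D\in\NN$ with the following property. For all $B$ and $v\in V_B$, there is $t\in\ZZ^k$ such that $|t-v|\le D$, $\operatorname{dist}(\chi(t),0)\le\delta$ and $|\Lambda_jt|\le\delta$ for $j\in B$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of lattice points within $\sqrt k$ of $V_B$. Its image under the homomorphism $t\mapsto(\chi(t),(\Lambda_jt)_{j\in B})$ is totally bounded. So some finite $Q_0\subseteq Q$ has an image that is $\delta$-dense in it. Take $t'\in Q$ within $\sqrt k$ of $v$, take $t''\in Q_0$ whose image is $\delta$-close to that of $t'$, and set $t=t'-t''$.
\end{proof}

\begin{lemma}[Good blocks]\label{l:blocks}
Let $D\in\NN$ and let $K$ be an integer larger than a suitable constant. For every sufficiently long word $w\in\cA^N$, run from the identity, there are an integer $R\ge D$ and disjoint blocks of length $KR$ that cover all but $CN/K$ letters, with the following property. If a block leads from $(s,z)$ to $(s',z')$, there is $B$ such that
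\[
|\Lambda_jz|,\,|\Lambda_jz'|\le R\quad(j\in B),\qquad |\Lambda_jz|,\,|\Lambda_jz'|>K^2R\quad(j\notin B).
\]
\end{lemma}

\begin{proof}
Consider the $K$ scales $R=DK^{2i}$, $0\le i<K$. Call a time exceptional at scale $R$ if some $|\Lambda_jz|$ lies in $(R,K^2R]$ at that time. A time is exceptional for at most $J$ scales, so some scale has at most $J(N+1)/K$ exceptional times. Some residue class modulo $KR$ contains at most a fraction $1/(KR)$ of them. Cut $w$ at the times in this class, and keep the complete blocks whose two endpoints are not exceptional. We lose at most $2J(N+1)/K+2KR\le CN/K$ letters. The set $B$ is the same at both endpoints because $|\Lambda_j(z-z')|\le CKR<(K^2-1)R$.
\end{proof}

For such a block, let $\zeta$ and $\zeta'$ be the orthogonal projections of $z$ and $z'$ onto $V_B$. Then
\begin{equation}\label{e:proj}
|z-\zeta|+|z'-\zeta'|\le CR .
\end{equation}

\subsection{Dilation of trajectories}

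\begin{proposition}\label{p:dilate}
Let $\eps>0$, and let $w$ be possible from $x$ and sufficiently long. For every sufficiently large $n$, there is $w'\in\cA^n$, possible from $x$, with $\|L(x,w')-L(x,w)\|<\eps$.
\end{proposition}

\begin{proof}
Let $\gamma>0$. Choose $\delta>0$ so that, whenever $\rho(z,z')\le\delta$, the points $(s,z)x$ and $(s,z')x$ satisfy three conditions. They are close enough for Lemma~\ref{l:edit}(2), they allow the same letters, and either both or neither belong to $X_0$. This is possible because the sets involved are clopen. Take $D$ from Lemma~\ref{l:period}. Then take $K$ much larger than $1/\delta$ and $1/\gamma$, with $\tau(K)\le\gamma$. Decompose $w\in\cA^N$ by Lemma~\ref{l:blocks}, and let $M=\lfloor n/N\rfloor$.

Consider a block $u$ from $(s,z)$ to $(s',z')$. For $0\le i<M$, apply Lemma~\ref{l:period} to the vector $(M-1)\zeta+i(\zeta'-\zeta)\in V_B$, and call the resulting lattice point $t^i$. We claim that
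\begin{equation}\label{e:same}
\rho(z''+t^i,z'')\le\delta\qquad\text{for every position $z''$ visited by the block.}
\end{equation}
For $\chi$ and for $j\in B$, this follows from the choice of $t^i$, since $\varphi$ is $1$-Lipschitz. Let $j\notin B$. By \eqref{e:proj}, both $z''$ and $(z''+t^i)/M$ are within $CKR$ of $z$, while $|\Lambda_jz|>K^2R$. Hence $\varphi(\Lambda_jz'')$ and $\varphi(\Lambda_j(z''+t^i))$ are both within $C/K$ of the unit vector $\Lambda_jz/|\Lambda_jz|$. This proves \eqref{e:same}.

Run one copy of $u$ from each of the points $(s,z+t^i)$. By \eqref{e:same}, each copy is possible, stays over $X_0$, and has an empirical process within $\gamma$ of that of the original block. The gap between consecutive copies is
\[
|z'+t^i-z-t^{i+1}|\le|(z'-z)-(\zeta'-\zeta)|+2D\le CR,
\]
and we fill it with a connector. The first copy starts at $Mz+O(MR)$ and the last one ends at $Mz'+O(MR)$. If two consecutive blocks of $w$ are separated by $l$ letters, their families of copies can therefore be joined by a connector of length at most $CM(l+R)$. The same applies between the identity and the first block.

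There are at most $N/(KR)$ blocks, so the connectors have total length at most $CMN/K$. We obtain a possible word of length $MN(1+O(1/K))$, in which every block is repeated $M$ times. Truncate it, or extend it by possible letters, to length $n$. For large $n$, Lemma~\ref{l:edit} shows that the resulting word $w'$ satisfies $\|L(x,w')-L(x,w)\|\le C\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cone}]
The group $\Gamma$ has polynomial growth, so Corollary~\ref{c:adm} applies. Proposition~\ref{p:dilate} gives $\overline\Adm(x)\subseteq\underline\Adm(x)$.
\end{proof}

\subsection{Identification of the admissible measures}

\begin{proof}[Proof of Proposition~\ref{p:poly}]
We use the coordinates as $\Lambda_j$, with $\chi$ trivial.

Let $w\in\cA^N$ be long, and decompose it by Lemma~\ref{l:blocks}. For a block $u$ from $z$ to $z'$, set $\sigma_j=0$ if $j\in B$, and let $\sigma_j$ be the sign of $z_j$ otherwise. Then $\zeta$ and $\zeta'$ are lattice points of $C_\sigma$. Let $\xi\in X_\sigma$ be obtained from $z$ by sending the coordinates outside $B$ to $\pm\infty$. Append at most $CR$ letters to $u$ to get a word $\tilde u$ with displacement $\zeta'-\zeta$. It fixes $\xi$, and $|\tilde u|\,v(m_{\xi,\tilde u})=\zeta'-\zeta$. By Lemma~\ref{l:edit}, $\|m_{\xi,\tilde u}-L(z,u)\|\to0$ as $K\to\infty$, uniformly in the block.

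Complete the segments $[\zeta,\zeta']$ into a polygon starting at $0$ by adding at most $CN/K$ unit lattice edges. Each such edge lies in an orthant $C_\sigma$ with $\sigma\in\{-,+\}^k$, for which $X_\sigma$ is a single fixed point. A word of bounded length with the displacement of the edge gives a periodic measure at that point. Weight all these periodic measures by the lengths of their words. The result is polygonal, and it is arbitrarily close to $L(0,w)$ when $K$, and then $N$, are large. This proves one inclusion.

For the other, we first show that any $m'\in\cP_\theta$ carried by $X_\sigma\times\cA^\NN$ is a limit of periodic measures of $X_\sigma$. Choose a finite set $F\subseteq X_\sigma$ of mass at least $1-\gamma$. By invariance, $m'$ is within $\tau(N)$ of $\int L(\xi,\omega_1\cdots\omega_N)\dd m'$. Conditioning on the initial and final states being in $F$ changes this average by at most $4\gamma$, and leaves a finite convex combination. Approximate its weights by rationals. Then concatenate its words cyclically, with the corresponding multiplicities, using connectors whose lengths are bounded in terms of $F$. For large $N$, this gives a periodic measure within $5\gamma$ of $m'$.

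Now let $m=\sum_{i\le r}\alpha_im_i$ be polygonal and let $\beta>0$. Choose periodic measures $m_{\xi^i,u^i}$ in $X_{\sigma^i}$ that are within $\beta$ of $m_i$, both in norm and in drift. For $i=1,\dots,r$ in turn, do the following. Move by a connector to a lattice point that agrees with $\xi^i$ in the coordinates where $\sigma^i_j=0$, and is within $1$ of $n(\phi_{i-1}+2\beta\sigma^i)$ in each other coordinate. Then repeat $u^i$ exactly $\lfloor\alpha_in/|u^i|\rfloor$ times. During these repetitions, the coordinates with $\sigma_j^i\neq0$ keep the sign $\sigma^i_j$ and have modulus at least $\beta n/2$ for large $n$. The others follow the periodic orbit. The connectors have total length $O(r\beta n)$. So the empirical process is within $O(r\beta)$ of $m$ for large $n$, and $m\in\overline\Adm(0)$. This set is closed, which completes the proof.
\end{proof}

\section{Projective spaces}

Assume Hypothesis~\ref{h:proj}. Write $v_w=v_{w_n}\cdots v_{w_1}$, let $\cS$ be the semigroup of these products, and let $\cS^{-1}$ be the semigroup of their inverses.

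\subsection{Monomial families}

\begin{lemma}\label{l:mono}
If $(v_a)$ is monomial, then Hypothesis~\ref{h:cone} holds for every $x\in X$.
\end{lemma}

\begin{proof}
After a change of basis, $v_ae_j=c_a(j)e_{\pi_a(j)}$. By irreducibility, the permutation group $F$ generated by the $\pi_a$ is transitive. Consider the directed multigraph on $F$ with an edge labelled $a$ from $\pi$ to $\pi_a\pi$, for all $\pi$ and $a$. It is connected, and all in-degrees and out-degrees equal $\#\cA$. It thus has an Euler circuit, which we may start at the identity with any prescribed letter. The word $w$ read along the circuit satisfies
\[
v_we_j=\Big(\prod_{\pi\in F}\prod_{a\in\cA}c_a(\pi(j))\Big)e_j .
\]
By transitivity the coefficient does not depend on $j$, so $v_w$ is scalar. It follows that the image $\Gamma$ of $\cS$ in $\mathrm{PGL}_d(\CC)$ is a group. This gives items 2 and 3 of the hypothesis, with $X_0=X$.

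The diagonal elements of $\Gamma$ form an abelian subgroup of finite index. It is finitely generated, so it contains some $\ZZ^k$ with finite index. Write $t_z=\diag(e^{\lambda_1(z)},\dots,e^{\lambda_d(z)})$ with additive maps $\lambda_j:\ZZ^k\to\CC$. Put $\Lambda_{lj}=\operatorname{Re}(\lambda_l-\lambda_j)$ and $\chi=(\operatorname{Im}\lambda_j\bmod2\pi)_j$. The line $t_zx$ is spanned by the unit vector whose non-zero coordinates are
\[
x_j\,e^{i\operatorname{Im}\lambda_j(z)}\Big(\sum_{l:\,x_l\ne0}|x_l|^2e^{2\Lambda_{lj}z}\Big)^{-1/2},\qquad x_j\neq0.
\]
Since $\Lambda_{jj}=0$, these are continuous functions of $\chi(z)$ and of the numbers $\Lambda_{lj}z\in[-\infty,+\infty]$. This gives item 1.
\end{proof}

\subsection{Non-monomial families}

Call a word $b$ \emph{repelling} if $v_b$ has a simple eigenvalue $\lambda$ whose modulus is strictly smaller than that of all the other eigenvalues. We denote the corresponding eigenline by $y$.

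\begin{lemma}\label{l:rep}
There is a repelling word.
\end{lemma}

\begin{proof}
The \emph{proximal dimension} of a semigroup in $\mathrm{GL}_n(\RR)$ is the least rank of a non-zero limit of scalar multiples of its elements. By a theorem of Goldsheid and Margulis \cite{GM89} (see also \cite[Lemma~6.23]{BQ16}), an irreducible semigroup has the same proximal dimension as its Zariski closure, which is a group. The semigroups $\CC^*\cS$ and $\CC^*\cS^{-1}$ act irreducibly on $\RR^{2d}$ and have the same Zariski closure. The first has proximal dimension $2$, hence so does the second.

Thus some sequence $c_j\gamma_j$, with $c_j\in\CC^*$ and $\gamma_j\in\cS^{-1}$, converges to a matrix $\pi$ of complex rank one. By irreducibility, there is $\gamma\in\cS^{-1}$ with $\gamma\operatorname{im}\pi\not\subseteq\ker\pi$. Then $\gamma\pi$ has a simple non-zero eigenvalue. For large $j$, $\gamma\gamma_j$ has a simple dominant eigenvalue, and its inverse is the required $v_b$.
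\end{proof}

From now on, suppose that $(v_a)$ is not monomial. Fix a repelling word $b$, and let $K$ be the closure of $\cS^{-1}y$.

\begin{lemma}[The set $K$ is thick]\label{l:thick}
Hypothesis~\ref{h:growth} fails. Moreover, there is $\kappa>0$ such that every non-empty open subset $U$ of $K$ contains, for all sufficiently small $r$, at least $r^{-\kappa}$ points at mutual distances greater than $r$.
\end{lemma}

\begin{proof}
Let $\beta=v_b^{-1}$, and let $H$ be its invariant hyperplane complementary to $y$. The maps $\beta^j$ converge to the constant $y$, uniformly on compact sets disjoint from $H$.

We claim that $\gamma y\notin H\cup\{y\}$ for some $\gamma\in\cS^{-1}$. Suppose not, and let $Z\subseteq H\cup\{y\}$ be the Zariski closure of $\cS^{-1}y$. For $\gamma\in\cS^{-1}$ we have $\gamma Z\subseteq Z$, and hence $\gamma Z=Z$ because descending chains of algebraic sets stabilise. So $Z$ is invariant under the group generated by $\cS$. Each point $gy$ of the group orbit of $y$ lies outside the hyperplane $gH$, which contains all the other points of $Z$. The lines of this orbit are therefore linearly independent. They span $\CC^d$ by irreducibility, so the family is monomial. This contradiction proves the claim.

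Take disjoint closed balls $D_0$ and $D_1$ around $y$ and $\gamma y$, both disjoint from $H$. For large $j$, the maps $\beta_0=\beta^j$ and $\beta_1=\gamma\beta^j$ send $D=D_0\cup D_1$ into $D_0$ and $D_1$ respectively. Let $C>1$ be a bi-Lipschitz constant for both. By considering the first index at which two sequences differ, we see that the $2^l$ points $\beta_{i_1}\cdots\beta_{i_l}y$ of $K\cap D$ are at mutual distances at least $C^{-l}\operatorname{dist}(D_0,D_1)$. In particular, the growth is exponential.

Finally, $U$ contains $\gamma_0y$ for some $\gamma_0\in\cS^{-1}$. It therefore contains $\gamma_0\beta^{j'}(K\cap D)$ for large $j'$. The map $\gamma_0\beta^{j'}$ is bi-Lipschitz, so any $\kappa<\log2/\log C$ works.
\end{proof}

Let $Y_n(\eps)$ be the set of $\xi\in X$ for which some $w\in\cA^n$, run from $\xi$, has the following property: all but at most $\eps n$ of its letters are covered by disjoint copies of $b$, each beginning at distance at most $\eps$ from $y$. This set is closed.

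\begin{lemma}[The sets $Y_n$ are thin]\label{l:thin}
There is $\eps>0$ such that, for all $x$ in a residual subset of $K$, we have $x\notin Y_n(\eps)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
A word with such a covering is determined by the uncovered positions and their letters. So there are at most $e^{\psi(\eps)n}$ covered words, where $\psi(\eps)\to0$ as $\eps\to0$. Fix one of them, with $q\ge(1-\eps)n/|b|$ copies of $b$, and let $\xi,\xi'$ be two points for which it has the stated property. We have
\[
d(\xi,\xi')\le\|{\wedge^2}v_w^{-1}\|\;\|v_w\xi\|\;\|v_w\xi'\| .
\]
Each copy of $b$ multiplies the norm of the current vector by at most $|\lambda|e^{C\eps}$. Hence $\|v_w\xi\|$ and $\|v_w\xi'\|$ are at most $|\lambda|^qe^{C\eps n}$, for a larger $C$ independent of $\eps$. The spectral radius of $\wedge^2v_b^{-1}$ is strictly less than $|\lambda|^{-2}$. In a suitable norm, this operator thus has norm at most $|\lambda|^{-2}e^{-3c|b|}$, for some $c>0$ independent of $\eps$. Computing in that norm gives $\|{\wedge^2}v_w^{-1}\|\le C|\lambda|^{-2q}e^{-3c|b|q+C\eps n}$. It follows that $d(\xi,\xi')\le e^{-cn}$ for small $\eps$ and large $n$.

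Thus $Y_n(\eps)$ is covered by $e^{\psi(\eps)n}$ sets of diameter at most $e^{-cn}$. Choose $\eps$ small, with $\psi(\eps)<\kappa c$. By Lemma~\ref{l:thick}, a given non-empty open subset of $K$ is not contained in $Y_n(\eps)$ when $n$ is large. So $\bigcup_{n\ge n_0}(K\setminus Y_n(\eps))$ is open and dense in $K$, for every $n_0$.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
By Lemma~\ref{l:mono} and Theorem~\ref{t:cone}, (ii) implies (i), (iii) and the formula \eqref{e:rate}. Suppose that (ii) fails. By Lemma~\ref{l:thick}, (iii) fails and $K$ is perfect. Let $m=m_{y,b}$ and $p_*=\min_{a,\xi}p_a(\xi)>0$.

For each $n_0$, consider the set of $x\in K$ from which some word $w$ of length at least $n_0$ satisfies $L(x,w)\in B(m,1/n_0)$. This set is open. It contains every point $v_u^{-1}y$, as one sees by taking $w=ubb\cdots b$, so it is dense. Hence, for $x$ in a residual subset of $K$,
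\begin{equation}\label{e:often}
\limsup_{n\to\infty}\tfrac1n\log\PP_x\big(L_n\in B(m,\delta)\big)\ge\log p_*\qquad\text{for all }\delta>0 .
\end{equation}

Take $\eps$ from Lemma~\ref{l:thin} and set $Q=\lceil3/\eps\rceil$. Let $O\subseteq\Omega$ be the set of $(\xi,\omega)$ such that, after fewer than $|b|$ initial letters, $\omega$ contains $Q$ consecutive copies of $b$, each beginning at distance less than $\eps$ from $y$. This set is open and $m(O)=1$. So $L(x,w)(O)>1-\eps/3$ whenever $L(x,w)$ is close enough to $m$.

In that case, scan $w$ from left to right. At a time in $O$, skip the initial letters and cover the $Q$ copies. At any other time, skip one letter. Stop when fewer than $(Q+1)|b|$ letters remain. This leaves at most $\eps n/3+n/Q+(Q+1)|b|$ letters uncovered, so $x\in Y_n(\eps)$ if $n$ is large. By Lemma~\ref{l:thin}, for residual $x$ and small $\delta$, the probability in \eqref{e:often} vanishes for infinitely many $n$. The two local limits at $m$ differ, and no LDP holds.

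For the last assertion, $b$ is a single letter. Let $f=|\langle y,\cdot\rangle|^2=1-d(y,\cdot)^2$. Choose $r\le\eps$ such that each $T_a$ with $a\ne b$ maps the closed $r$-ball around $y$ into its complement. Put $\eps'=\eps r^2/3$. If $\ell_n(f)>1-\eps'$, then at most $\eps n/3$ of the states $S_0,\dots,S_{n-1}$ lie outside this ball. Consequently, for large $n$,
\begin{equation}\label{e:fid}
\ell_n(f)>1-\eps'\ \Longrightarrow\ \text{all but $\eps n$ steps use the letter $b$ and begin within $\eps$ of $y$.}
\end{equation}
For residual $x$, the probability $\PP_x(\ell_n(f)>1-\eps')$ therefore vanishes infinitely often. On the other hand, \eqref{e:often} gives $\limsup\frac1n\log\PP_x(\ell_n(f)\ge1-\eps'/2)>-\infty$. A LDP would bound this $\limsup$ by the $\liminf$ for the larger open set, which is $-\infty$.
\end{proof}

\section{The stationary trajectory}

We prove Theorem~\ref{t:stat}. Throughout, $t\in[\pi/6,\pi/4]$ and $\eta<10^{-3}$ is small.

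As $\eta\to0$, the matrices $v_1$ and $v_2$ converge to $R_te_1e_1^*$ and $R_te_2e_2^*$, uniformly in $t$. Since $\det v_1=s\eta$, the matrix $v_1$ has real eigenvalues $\lambda_+\in[0.7,0.9]$ and $\lambda_-\in[\eta,2\eta]$. Its eigenlines $y_t^+$ and $y_t^-$ are real and continuous in $t$, and $y_t^-$ is close to $e_2$. Neither $v_2$ nor $v_3$ preserves $y_t^-$. As $v_3$ has no real eigenline, the family is irreducible. As $v_1^*v_1$ is not scalar and $d=2$, it is purifying. By \cite[Theorem~1.1]{BFPP19}, there is a unique invariant measure $\nu_t$. We write $\PP$ for the stationary law and put $f_t=|\langle y_t^-,\cdot\rangle|^2$. Recall that $\pp_\xi(w)=\|v_w\xi\|^2$.

\begin{lemma}[Resonant times]\label{l:res}
For $t$ in a residual set and for every $\eps>0$,
\[
\limsup_{n\to\infty}\tfrac1n\log\PP\big(\ell_n(f_t)>1-\eps\big)\ge\log(\eta^2/20).
\]
\end{lemma}

\begin{proof}
Let $G(n_0)$ be the set of $t$ for which there exist $n\ge n_0$ and $l\geq0$ such that
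\[
\PP_\xi\Big(\frac1n\sum_{j=l}^{l+n-1}f_t(S_j)>1-\frac1{n_0}\Big)>(\eta^2/20)^n\qquad\text{for all }\xi\in X .
\]
The probability is lower semicontinuous in $(t,\xi)$, so $G(n_0)$ is open. By stationarity, the conclusion holds for $t\in\bigcap_{n_0}G(n_0)$. It remains to prove density.

By the intermediate value theorem applied to angles, the parameters $t$ such that $R_t^ky_t^+=y_t^-$ for some $k\in\NN$ are dense. Fix such a pair $(t,k)$. There is $c>0$ such that, for every $\xi$, the line $R_t^i\xi$ is at distance at least $c$ from $y_t^-$ for some $i\in\{1,2\}$. Run the word
\[
3^{\,i}\,1^{\,2n+2-i}\,3^{\,k}\,1^{\,n},
\]
where exponents denote repetitions. After the first run of $1$'s, the state is within $C(\lambda_-/\lambda_+)^{2n}$ of $y_t^+$. After $3^k$, it is equally close to $y_t^-$. During the last $n$ steps, it stays within $C(\lambda_-/\lambda_+)^n$ of $y_t^-$. The word has probability at least $c'\lambda_+^{4n}\lambda_-^{2n}\ge c'(\eta^2/16)^n$, with $C$ and $c'>0$ independent of $\xi$ and $n$. Taking $l=2n+2+k$ and $n$ large shows that $t\in G(n_0)$.
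\end{proof}

\begin{lemma}[Non-resonant times]\label{l:nonres}
For $t$ in a residual set, there is $\eps>0$ such that
\[
\liminf_{n\to\infty}\tfrac1n\log\PP\big(\ell_n(f_t)>1-\eps\big)\le\log(14\eta^3).
\]
\end{lemma}

\begin{proof}
Put $r_n=(18\eta)^n$. Call $t$ \emph{$n$-separated} if
\begin{equation}\label{e:sep}
d(v_ue_i,v_w^{-1}e_j)>3r_n\qquad\text{for all }u\in\cA^{2n},\ w\in\cA^n,\ i,j\in\{1,2\}.
\end{equation}
This is an open condition. Positive diagonal matrices act on lifted angles by increasing maps, which move each angle by less than $\pi/2$. By induction on the words, the lifted angle of $v_ue_i$ has $t$-derivative at least $1$, and that of $v_w^{-1}e_j$ has $t$-derivative at most $0$. Their difference is $O(n)$ in modulus. Each inequality in \eqref{e:sep} therefore fails on a set of $t$ of measure $O(nr_n)$. There are $4\cdot27^n$ inequalities, and $27\cdot18\eta<1$. So the set of $t$ that are not $n$-separated has measure tending to $0$. It follows that a residual set of parameters is $n$-separated for infinitely many $n$. Fix such a $t$.

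For $W\in\mathrm{GL}_2(\CC)$ and a unit vector $\xi$, put $\Delta(W,\xi)=|\det W|/\|W\xi\|^2$. There are $i,j\in\{1,2\}$ with
\begin{equation}\label{e:near}
d(W\xi,We_i)\le\sqrt2\,\Delta(W,\xi),\qquad d(\xi,W^{-1}e_j)\le\sqrt2\,\Delta(W,\xi)^{-1}.
\end{equation}
For the first bound, choose $i$ with $\|We_i\|\ge\|W\xi\|/\sqrt2$ and use $\|W\xi\wedge We_i\|\le|\det W|$. The second is the first applied to $W^{-1}$.

The argument for \eqref{e:fid} applies with $b=1$ and any prescribed accuracy. Since $\lambda_-\le2\eta$ and $s>1/2$, we can choose $\eps>0$ with the following property. For large $n$, if a word $w\in\cA^n$ run from $\xi$ has an average of $f_t$ greater than $1-\eps$, then
\begin{equation}\label{e:slow}
\|v_w\xi\|\le(3\eta)^n,\qquad|\det v_w|\ge(\eta/2)^n,\qquad\text{and so}\qquad\Delta(v_w,\xi)^{-1}\le r_n .
\end{equation}

Let $n$ be large, with $t$ being $n$-separated. By stationarity, we may consider the average of $f_t$ over the times $2n,\dots,3n-1$. Let $u$ be the first $2n$ letters and $w$ the next $n$. If this average exceeds $1-\eps$, then by \eqref{e:near} and \eqref{e:slow} the state $S_{2n}$ is within $\sqrt2r_n$ of some $v_w^{-1}e_j$. By \eqref{e:sep}, it is not within $\sqrt2r_n$ of any $v_ue_i$. So \eqref{e:near} forces $\Delta(v_u,S_0)>r_n$, that is, $\pp_{S_0}(u)<|\det v_u|/r_n$. The words $u$ with this property have total probability at most
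\[
r_n^{-1}\Big(\sum_a|\det v_a|\Big)^{2n}\le r_n^{-1}(3\eta)^{2n}=(\eta/2)^n .
\]
Given $S_{2n}$, the words $w$ satisfying \eqref{e:slow} have total probability at most $3^n(3\eta)^{2n}$. The product of the two bounds is at most $(14\eta^3)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stat}]
Take $t$ in both residual sets, $y=y_t^-$, and $\eps$ from Lemma~\ref{l:nonres}. If a LDP held with rate function $I$, the closed set $[1-\eps/2,\infty)$ and the open set $(1-\eps,\infty)$ would give
\[
\log(\eta^2/20)\le-\inf_{[1-\eps/2,\infty)}I\le-\inf_{(1-\eps,\infty)}I\le\log(14\eta^3).
\]
This is false for $\eta<1/280$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{p:sharp}}

Let $\Gamma$ be the group, and let $|g|$ be the length of a shortest word representing $g$. There is $c>0$ such that $\#\{g:|g|=n\}\ge e^{cn}$ for infinitely many $n$. Choose $y\in\cA^\Gamma$ such that $|g_{y(g)}^{-1}g|=|g|-1$ for all $g\ne e$. The group acts on configurations by $(\gamma y)(g)=y(g\gamma)$.

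For a word $w$, put $\gamma_j=g_{w_j}\cdots g_{w_1}$, and call step $j$ \emph{regular} if $y(\gamma_j)=w_j$. Each $g$ with $|g|=n$ is the endpoint of a word of length $n$ with only regular steps and with $|\gamma_j|=j$ for all $j$. The limit points of the measures $L(y,w)$, over these words, form a compact subset of $\cP_\theta$. One of them, $m_0$, has $h(m_0)\ge c$. Otherwise a finite covering and Proposition~\ref{p:upper} would contradict the growth.

Choose such words $w^i$, of lengths $n_i\ge i^4$, with $L(y,w^i)\to m_0$. Denote their partial products by $\gamma^i_j$, and set
\[
Z=\{g\gamma^i_j\,:\,i\in\NN,\ \sqrt{n_i}\le j\le n_i,\ |g|\le i\}.
\]
Since $|g\gamma_j^i|\ge j-Ci$, an element of $Z$ of length at most $n$ has $i=O(\sqrt n)$ and $j=O(n)$. There are thus only $e^{O(\sqrt n)}$ such elements.

Take $X=(\cA\times\{0,1\})^\Gamma$ and $x=(y,\mathbf 1_Z)$. Then $L(x,w^i)$ converges to the measure $m$ obtained from $m_0$ by adjoining the constant configuration $1$. So $h(m)\ge c$ and $\underline e_x(m)=\log\#\cA$.

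The event that the first step is regular and ends in $Z$ corresponds to the clopen set $\{(g_{\omega_1}\xi)(e)=(\omega_1,1)\}$, which has full $m$-measure. Hence, if $w\in\cA^n$ and $L(x,w)$ is close enough to $m$, all but $\delta n$ steps of $w$ are regular and end in $Z$. Such a word is determined by the positions and letters of the other steps, together with the endpoint in $Z$ of its last good step, because regular steps can be retraced backwards. There are at most $e^{\psi(\delta)n+o(n)}$ such words, with $\psi(\delta)\to0$ as $\delta\to0$. The left side of \eqref{e:up} is therefore at most $-\log\#\cA$, while the right side is at least $c-\log\#\cA$. \qed

\subsection{Proof of Proposition~\ref{p:sym}}

Metrise $\cP(X)$ by a norm as in Section~\ref{s:prelim}, and fix $\mu\in\cP(X)$ and $\eps>0$. The state $S_N$ takes at most $V(N)$ values. So for some $\xi$,
\[
q=\PP_x\big(\ell_N\in B(\mu,\eps),\ S_N=\xi\big)\ge\PP_x\big(\ell_N\in B(\mu,\eps)\big)/V(N).
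\]
Reversing a word and applying the involution to its letters gives a path from $\xi$ to $x$ with the same probability. Its empirical measure differs from the original one by at most $2/N$. Alternating outward and return paths, we get $\PP_x(\ell_n\in B(\mu,2\eps))\ge q^{2\lfloor n/(2N)\rfloor}$ for $N>4/\eps$ and large $n$. Hence
\[
\liminf_{n\to\infty}\tfrac1n\log\PP_x\big(\ell_n\in B(\mu,2\eps)\big)\ge\limsup_{N\to\infty}\tfrac1N\log\PP_x\big(\ell_N\in B(\mu,\eps)\big),
\]
and the two local limits agree at $\mu$. For a bounded observable $f$ on a group $\Gamma$, apply this to $X=\overline{f(\Gamma)}^{\,\Gamma}$ and $x=f$, and contract by evaluation at the identity. \qed

\begin{thebibliography}{BFPP19}\small
\bibitem[Ave72]{Ave72} A.~Avez. Entropie des groupes de type fini. \emph{C. R. Acad. Sci. Paris S\'er. A}, 275:1363--1366, 1972.
\bibitem[Bat20]{Bat20} E.~Bates. Empirical measures, geodesic lengths, and a variational formula in first-passage percolation. arXiv:2006.12580.
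\bibitem[BFP23]{BFP23} T.~Benoist, J.-L.~Fatras and C.~Pellegrini. Limit theorems for quantum trajectories. arXiv:2302.06191.
\bibitem[BFPP19]{BFPP19} T.~Benoist, M.~Fraas, Y.~Pautrat and C.~Pellegrini. Invariant measure for quantum trajectories. \emph{Probab. Theory Related Fields}, 174:307--334, 2019.
\bibitem[BHP24]{BHP24} T.~Benoist, A.~Hautec{\oe}ur and C.~Pellegrini. Quantum trajectories. Spectral gap, quasi-compactness \& limit theorems. arXiv:2402.03879.
\bibitem[BJV91]{BJV91} J.~R.~Baxter, N.~C.~Jain and S.~R.~S.~Varadhan. Some familiar examples for which the large deviation principle does not hold. \emph{Comm. Pure Appl. Math.}, 44:911--923, 1991.
\bibitem[BQ16]{BQ16} Y.~Benoist and J.-F.~Quint. \emph{Random Walks on Reductive Groups}. Springer, 2016.
\bibitem[Dau25]{Dau25} L.~Daures. Large deviations for possibly reducible Markov chains on discrete state spaces. arXiv:2507.11166.
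\bibitem[Dau26]{Dau26} L.~Daures. Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663.
\bibitem[DE95]{DE95} P.~Dupuis and R.~S.~Ellis. The large deviation principle for a general class of queueing systems I. \emph{Trans. Amer. Math. Soc.}, 347:2689--2751, 1995.
\bibitem[DV75]{DV75} M.~D.~Donsker and S.~R.~S.~Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.}, 28:1--47, 1975.
\bibitem[DV76]{DV76} M.~D.~Donsker and S.~R.~S.~Varadhan. Same title, III. \emph{Comm. Pure Appl. Math.}, 29:389--461, 1976.
\bibitem[DV83]{DV83} M.~D.~Donsker and S.~R.~S.~Varadhan. Same title, IV. \emph{Comm. Pure Appl. Math.}, 36:183--212, 1983.
\bibitem[DZ10]{DZ10} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, second edition. Springer, 2010.
\bibitem[Fat26]{Fat26} J.-L.~Fatras. Large deviation principle for the empirical measures of simple random walks on $\Zb$. arXiv:2605.26804.
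\bibitem[FdLF02]{FdLF02} G.~Fayolle and A.~de La Fortelle. Entropy and the principle of large deviations for discrete-time Markov chains. \emph{Problemy Peredachi Informatsii}, 38(4):121--135, 2002.
\bibitem[Gat22]{Gat22} A.~Gatea. Grid entropy in last passage percolation -- a superadditive critical exponent approach. arXiv:2209.14478.
\bibitem[GM89]{GM89} I.~Ya.~Goldsheid and G.~A.~Margulis. Lyapunov indices of a product of random matrices. \emph{Russian Math. Surveys}, 44(5):11--71, 1989.
\bibitem[GN17]{GN17} V.~Georgescu and V.~Nistor. On the essential spectrum of $N$-body Hamiltonians with asymptotically homogeneous interactions. \emph{J. Operator Theory}, 77:333--376, 2017.
\bibitem[IR05]{IR05} I.~Ignatiouk-Robert. Large deviations for processes with discontinuous statistics. \emph{Ann. Probab.}, 33:1479--1508, 2005.
\bibitem[JW05]{JW05} Y.~W.~Jiang and L.~M.~Wu. Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures. \emph{Acta Math. Sinica}, 21:1377--1390, 2005.
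\bibitem[RAS11]{RAS11} F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Process-level quenched large deviations for random walk in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 47:214--242, 2011.
\bibitem[Ser19]{Ser19} C.~Sert. Large deviation principle for random matrix products. \emph{Ann. Probab.}, 47:1335--1377, 2019.
\bibitem[Var18]{Var18} S.~R.~S.~Varadhan. The role of topology in large deviations. \emph{Expo. Math.}, 36:362--368, 2018.
\end{thebibliography}

\end{document}
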